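\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{amsfonts,mathrsfs,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Sec}{\mathscr{S}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Fin}{\mathscr{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\norm}[1]{\Vert#1\Vert}
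\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\End}{End}
\def\<{\langle} \def\>{\rangle}

\begin{document}

\title{Uniqueness for the heat flow of Yang-Mills-Higgs functionals\\ in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Yang-Mills-Higgs flow over a closed Riemann surface with compact symplectic fiber. We show that every initial pair of finite energy has exactly one global weak solution whose upward energy jumps are smaller than the least energy of a harmonic sphere, and that uniqueness can fail at this threshold. No integrability of the time derivative is assumed. This answers a question of Song and Wang. For the trivial group it proves Topping's uniqueness conjecture for the harmonic map flow without the additional hypothesis of Rupflin's theorem. We also show that an $H^1$ connection evolves continuously in $H^1$ through all singular times.
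\end{abstract}

\section{Introduction}

Let $\Si$ be a closed Riemann surface with a fixed metric, and let $P$ be a principal bundle over $\Si$ with compact structure group $G$. The Lie algebra $\g$ carries an invariant inner product. Let $M$ be a compact symplectic manifold with a Hamiltonian $G$-action, a moment map $\mu$ and an invariant Riemannian metric, and put $\F=P\times_GM$. We write $\A_{k,p}$, $\Sec_{k,p}$ and $\G_{k,p}$ for the connections on $P$, the sections of $\F$ and the gauge transformations of class $W^{k,p}$. Given a central element $c\in\g^*$, the \emph{Yang-Mills-Higgs (YMH) functional} of a pair $X=(A,\phi)$ is
\[
\E(X)=\int_\Si\big(|F_A|^2+|D_A\phi|^2+2W(\phi)\big),\qquad W=\tfrac12|\mu-c|^2 .
\]
Its natural domain is $\Fin=\{(A,\phi)\in\A_{0,2}\times\Sec_{1,2}: F_A\in L^2\}$. We set $\E=+\infty$ outside $\Fin$.

By \cite{MS}, $M$ embeds isometrically and equivariantly in an orthogonal representation $\Real^N$ of $G$, which we may take to be faithful. So $\F$ is a subbundle of $V=P\times_G\Real^N$, and $AdP\subset\End V$. Let $\Pi$ be the second fundamental form of $M$. For $v,w\in\Real^N$ define $v\diamond w\in\g$ by $\<v\diamond w,\xi\>=\<v,\xi w\>$. The \emph{YMH flow} is the equation
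\begin{equation}\label{flow}
\p_tX=-\T(X),\qquad
\T(X)=\begin{pmatrix}D_A^*F_A+D_A\phi\diamond\phi\\ D_A^*D_A\phi+\Pi(\phi)(D_A\phi,D_A\phi)+\grad W(\phi)\end{pmatrix}.
\end{equation}

Song and Wang \cite[Theorem 1.1]{SW} constructed a global weak solution of \eqref{flow} for all data in $\A_{1,2}\times\Sec_{1,2}$. Up to gauge it has only finitely many singular points, and they analyzed the bubbles which form there and at time infinity. Each bubble has energy at least
\[
\alpha(M)=\inf\Big\{\int_{\mathbb S^2}|\na h|^2:\ h\in C^\infty(\mathbb S^2,M)\text{ harmonic and nonconstant}\Big\}\in(0,+\infty].
\]
They asked whether their solution is unique in a suitable class of weak solutions, and obtained a uniqueness statement only for $W^{2,p}$ data with $p>2$ \cite[Theorem 5.2]{SW}.

The question contains two separate difficulties. The first is gauge invariance. For the pure Yang-Mills flow we refer to R{\aa}de \cite{R} in dimensions two and three, and to Struwe \cite{St2}, Hong \cite{Ho} and Chan and Hong \cite{CH} in dimension four. For the flow \eqref{flow} on holomorphic pairs, see Venugopalan \cite{V} and Trautwein \cite{Tr}.

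The second difficulty is the critical nonlinearity, which is already present in the harmonic map flow. There, Struwe's solution \cite{St1} is unique among weak solutions with nonincreasing energy. This is due to Rivi\`ere \cite{Ri1} for spheres and small energy, and to Freire \cite{Fr} in general; see also L.~Wang \cite{W}. Topping \cite{To} and Bertsch, Dal Passo and van der Hout \cite{BDH} found other weak solutions, which acquire a bubble instantaneously. Topping conjectured that uniqueness holds whenever the upward jumps of the energy are smaller than $\alpha(M)$. The best result known to us is that of Rupflin \cite{Ru}. She proved uniqueness when the jumps are below a certain small constant, and reached $\alpha(M)$ under an additional condition on the energy, which holds if the energy has locally finite variation. These uniqueness theorems for the harmonic map flow all assume that the time derivative is in $L^2$.

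We use the function spaces of \cite{SW}, which contain no such assumption. We write the second fundamental form term explicitly, and we only require smooth test functions.

\begin{defn}
A pair $X=(A,\phi)\in C^0(I,\A_{0,2}\times\Sec_{0,2})$ is a weak solution of \eqref{flow} on an interval $I$ if $\phi\in L^2_{loc}(I,\Sec_{1,2})$, $F_A\in L^2_{loc}(I,L^2)$, and $\p_tX=-\T(X)$ in the sense of distributions. Here, for an $AdP$-valued $1$-form $B$ and a section $\psi$ of $V$,
\begin{equation}\label{weak}
\<\T(X),(B,\psi)\>=\int_\Si\<F_A,D_AB\>+\<D_A\phi,B\phi+D_A\psi\>+\<\Pi(\phi)(D_A\phi,D_A\phi)+\grad W(\phi),\psi\>.
\end{equation}
\end{defn}

Our main theorem is the following.

\begin{thm}\label{main}
For every $X_0=(A_0,\phi_0)\in\Fin$ there is a weak solution $X=(A,\phi)$ of \eqref{flow} on $[0,\infty)$ with $X(0)=X_0$ which has the following properties.
\begin{itemize}
\item[i)] The energy $\E(X(t))$ is nonincreasing and $\p_tX\in L^2(\Si\times(0,\infty))$. There are times $0=T_0<\dots<T_L<T_{L+1}=\infty$, with $L\le\E(X_0)/\alpha(M)$, and $s_0,\dots,s_L\in\G_{1,2}$, such that $s_i^*X$ is smooth on $\Si\times(T_i,T_{i+1})$.
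\item[ii)] Let $X'$ be any weak solution on $[0,T)$ with $X'(0)=X_0$. Then $X'=X$ on $[0,T)$ if and only if
\begin{equation}\label{jump}
\limsup_{s\downarrow t}\E(X'(s))<\E(X'(t))+\alpha(M)\quad\text{for all $t\in[0,T)$ with $\E(X'(t))<\infty$.}
\end{equation}
\item[iii)] If $A_0\in\A_{1,2}$, then $A\in C^0([0,\infty),\A_{1,2})$.
\end{itemize}
\end{thm}

The solution of \cite{SW} satisfies \eqref{jump}. Indeed, it is smooth up to gauge between singular times, and it is started and restarted as a limit of smooth solutions whose data converge in $H^1$. So it coincides with $X$, and the energy identities of \cite{SW} describe the unique solution. Part iii) holds in the original gauge. It improves the $L^2$ continuity of $A$ in \cite[Theorem 1.1]{SW} and settles the point left open in \cite[Remark 8.2]{SW}.

Part ii) comes from a regularity theorem. We call a weak solution on a compact interval $I$ \emph{tame} if its energy is bounded on $I$ and, for some $r>0$,
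\begin{equation}\label{tame}
\sup_{t\in I}\ \sup_{x\in\Si}\int_{B_r(x)}|D_A\phi|^2(t)<\alpha(M).
\end{equation}

\begin{thm}\label{reg}
A tame solution $X$ on $[t_0,t_1]$ is the only tame solution with initial value $X(t_0)$. There is $s\in\G_{1,2}$ such that $s^*X$ is smooth on $\Si\times(t_0,t_1]$, and
\begin{equation}\label{energy}
\E(X(t))+2\int_{t_0}^t\int_\Si|\p_tX|^2=\E(X(t_0)),\qquad t_0\le t\le t_1.
\end{equation}
\end{thm}

The proofs use only that $G$ acts isometrically and that $W\ge0$ is smooth and invariant. Taking $G$ trivial and $W=0$, we obtain Topping's conjecture, in a larger class than that of \cite{Fr,Ru}.

\begin{cor}
Let $M$ be a closed Riemannian manifold and let $u\in C^0([0,T),L^2)\cap L^2_{loc}([0,T),H^1)$ be a distributional solution of the harmonic map flow from $\Si$ to $M$ with $u(0)\in H^1$. If $\int_\Si|\na u|^2$ satisfies \eqref{jump}, then $u$ is Struwe's solution.
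\end{cor}

The strict inequality in \eqref{jump} cannot be relaxed, even for smooth stationary data.

\begin{thm}\label{sharp}
Let $\Si=M=\mathbb S^2$, let $P$ be trivial, and let $G$ act trivially with $\mu=c=0$. There are a smooth critical point $X_0$ of $\E$ and a nonconstant weak solution $X'$ on $[0,\infty)$ with $X'(0)=X_0$, whose energy is nonincreasing on $(0,\infty)$ and satisfies $\lim_{t\downarrow0}\E(X'(t))=\E(X_0)+\alpha(M)$.
\end{thm}

Thus the threshold is optimal in general. We do not claim that it is attained for each individual $M$ and each action.

Let us explain the method for the harmonic map flow. The quadratic term is normal to $M$, so the difference $w$ of two strong solutions $u,u'$ satisfies
\[
(\p_t-\Delta)|w|\le C(|\na u|^2+|\na u'|^2)|w|.
\]
Strong solutions with $H^1$ data have $\na u\in L^2_tL^\infty_x$. Hence the strong flow $S_t$ is Lipschitz in $L^1$. On the other hand, $L^1$ is exactly the space in which the nonlinearity of a weak solution $u$ lies. Duhamel's formula therefore gives $\norm{u(t+h)-S_hu(t)}_{L^1}=o(h)$ for almost every $t$, and it follows that $S_{T-t}u(t)$ does not depend on $t$.

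This last step is the error estimate for Lipschitz semigroups from the theory of conservation laws \cite[Theorem 2.9]{B}. Bounds in $L^2_tL^\infty_x$ for the harmonic map flow were used by Tao \cite{Ta} in his work on the caloric gauge. The argument needs neither moving frames nor Wente's inequality. Applied to stationary solutions, it gives another proof of H\'elein's regularity theorem \cite{He} on closed surfaces. For the YMH flow we run it on the space of gauge orbits, and we must first bring a connection which is only in $C^0_tL^2_x$ into a good gauge.

Section 2 collects notation and preliminary inequalities. In section 3 we construct local strong solutions, and in section 4 we prove their stability in $L^2$ and $L^1$. Section 5 fixes the gauge of a weak solution. Theorems \ref{reg}, \ref{main} and \ref{sharp} are proved in sections 6, 7 and 8 respectively.

\section{Preliminaries}

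We fix a smooth reference connection $\na$ on $P$, with exterior derivative $d_\na$. We write $D_A=\na+A$, so that $F_A=F_\na+d_\na A+A\wedge A$. Sobolev norms are defined using $\na$. We write $\norm{\cdot}_p$ for the norm of $L^p(\Si)$, $L^qL^p$ for $L^q_tL^p_x$, and $\#$ for multilinear maps with smooth coefficients.

Gauge transformations are sections of $\End V$ and act by
\[
\si^*(A,\phi)=(\si^{-1}\na\si+\si^{-1}A\si,\ \si^{-1}\phi).
\]
The infinitesimal action at $Y=(a,u)$ is $\Lie_Y\xi=(D_a\xi,-\xi u)$.

Let $\Z=H^1\cap L^\infty$. This class is closed under products, and each of its elements is an $H^1$ limit of uniformly bounded smooth sections. By such approximation, $\G_{1,2}\subset\Z$ acts on $\Fin$, and $F_A$ and $D_A\phi$ transform in the usual way. For $X\in\Fin$, formula \eqref{weak} shows that
\begin{equation}\label{split}
\T(X)=\na^*f_1+f_0,\qquad\norm{f_1}_2+\norm{f_0}_1\le C\big(1+\E(X)+\norm A_2^2\big).
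\end{equation}
Hence $\T(X)$ can be tested against $\Z$, and $\T$ is $\G_{1,2}$-equivariant. A weak solution with bounded energy satisfies
\begin{equation}\label{integrated}
\<X(t)-X(s),\Psi\>=-\int_s^t\<\T(X(t')),\Psi\>\,dt'\qquad\text{for all }\Psi\in\Z .
\end{equation}
In particular, time-independent elements of $\G_{1,2}$ act on such solutions.

Since $M$ is compact and smooth,
\begin{equation}\label{normal}
|\<\nu,x-y\>|\le C|\nu||x-y|^2\qquad\text{for }x,y\in M,\ \nu\perp T_xM.
\end{equation}
By Kato's inequality, the constants in the inequalities $\norm f_4^2\le C\norm f_2\norm f_{H^1}$ and $\norm f_8\le C\norm f_2^{1/4}\norm f_{H^1}^{3/4}$ do not depend on $\na$. The first of them and the Weitzenb\"ock formula give, for $\End V$-valued $1$-forms $\theta$,
\begin{equation}\label{gaffney}
\norm\theta_{H^1}\le C(\La)\big(\norm{d_\na\theta}_2+\norm{\na^*\theta}_2+\norm\theta_2\big)\qquad\text{if }\norm{F_\na}_2\le\La,
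\end{equation}
where $C(\La)$ is otherwise independent of $\na$.

The semigroup generated by $H=\na^*\na$ is strongly continuous on $L^1$. For $0<t\le1$, $1\le p\le q\le\infty$ and $j=0,1$, it satisfies the standard estimates
\begin{equation}\label{heat}
\norm{\na^je^{-tH}f}_q+\norm{e^{-tH}(\na^*)^jf}_q\le Ct^{-\frac j2-\frac1p+\frac1q}\norm f_p.
\end{equation}

\begin{lem}\label{endpoint}
We have $\int_0^1\norm{\na e^{-tH}f}_\infty^2\,dt\le C\norm f_{H^1}^2$.
\end{lem}
\begin{proof}
Put $H_1=H+1$ and $k(s)=\norm{H_1e^{-sH_1/2}f}_2$. The spectral theorem gives $\int_0^\infty k^2=\norm f_{H^1}^2$. From $e^{-tH_1}f=\int_t^\infty H_1e^{-sH_1}f\,ds$ and \eqref{heat} we get $\norm{\na e^{-tH_1}f}_\infty\le C\int_t^\infty k(s)s^{-1}ds$. Now apply Hardy's inequality.
\end{proof}

\begin{lem}\label{lsc}
Suppose $X_n\to X$ in $L^2$ and $\E(X_n)$ is bounded. Then $X\in\Fin$, and for any $x_n\in\Si$ and $r_n\to0$,
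\[
\E(X)+\liminf_{n\to\infty}\int_{B_{r_n}(x_n)}|D_{A_n}\phi_n|^2\le\limsup_{n\to\infty}\E(X_n).
\]
\end{lem}
\begin{proof}
The sequences $F_{A_n}$ and $D_{A_n}\phi_n$ converge to $F_A$ and $D_A\phi$ as distributions, hence weakly in $L^2$. We may assume $x_n\to x$. Use weak lower semicontinuity on $\Si\setminus B_r(x)$ and let $r\to0$.
\end{proof}

The next lemma is where $\alpha(M)$ enters. For a section $u$ of $\F$, let $\tau(u)=-\na^*\na u-\Pi(u)(\na u,\na u)$ be its tension field.

\begin{lem}\label{coercive}
Let $\La,r>0$ and $\kappa<\alpha(M)$. There is a constant $C$ such that every smooth section $u$ of $\F$ with $\norm{\na u}_2\le\La$ and $\sup_x\int_{B_r(x)}|\na u|^2\le\kappa$ satisfies
\[
\norm u_{H^2}\le C(1+\norm{\tau(u)}_2).
\]
\end{lem}
\begin{proof}
We may assume that $r$ is small. Let $\lambda$ be the largest number in $(0,r]$ with $\sup_x\int_{B_\lambda(x)}|\na u|^2\le\ep_0$. The elliptic estimate and the localized Ladyzhenskaya inequality (cf.\ \cite[Section 3]{St1}) read
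\[
\norm u_{H^2}^2\le C\big(1+\norm{\tau(u)}_2^2+\norm{\na u}_4^4\big),\qquad
\norm{\na u}_4^4\le C\ep_0\big(\norm u_{H^2}^2+\lambda^{-2}\La^2\big).
\]
For a small fixed $\ep_0$ they give $\norm u_{H^2}\le C(1+\norm{\tau(u)}_2+\lambda^{-1})$. It remains to prove $\lambda^{-1}\le C(1+\norm{\tau(u)}_2)$.

If this fails, there are sections $u_n$ with $\lambda_n(1+\norm{\tau(u_n)}_2)\to0$. Then $\norm{u_n}_{H^2}\le C\lambda_n^{-1}$, and there are points $x_n$ with $\int_{B_{\lambda_n}(x_n)}|\na u_n|^2=\ep_0$. We may assume that $x_n$ converges, and we trivialize $P$ near the limit. The maps $v_n(y)=u_n(\exp_{x_n}\lambda_ny)$ are bounded in $H^2_{loc}(\Real^2)$. The rescaled connection forms tend to zero, and the rescaled tension fields tend to zero in $L^2_{loc}$. So a subsequence converges in $H^1_{loc}$ to a harmonic map $v\in H^2_{loc}(\Real^2,M)$ with $\ep_0\le\int|\na v|^2\le\kappa$. This map is smooth, and it extends to a harmonic sphere by the removable singularity theorem \cite{SaU}. This contradicts $\kappa<\alpha(M)$.
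\end{proof}

\section{Local strong solutions}

If $X$ is a smooth solution of \eqref{flow} and $\si(t)$ is a smooth family of gauge transformations, then $Y=(a,u)=\si^*X$ satisfies
\begin{equation}\label{general}
\p_tY=-\T(Y)+\Lie_Y\beta,\qquad\beta=\si^{-1}\p_t\si.
\end{equation}
As in \cite[Section 3]{SW}, DeTurck's choice $\beta=-\na^*a$ gives a semilinear parabolic system
\begin{equation}\label{deturck}
\p_tY+\na^*\na Y=\N(Y).
\end{equation}
With $R$ denoting smooth curvature terms and a dot denoting contraction of $1$-forms, the components of $\N$ are
\begin{equation}\label{N}
\begin{aligned}
\N_1&=-d_\na^*F_\na+R\#a+a\#\na a+a\#a\#a-D_au\diamond u,\\
\N_2&=2a\cdot\na u+(a\cdot a)u-\Pi(u)(D_au,D_au)-\grad W(u).
\end{aligned}
\end{equation}
The map $\N:\A_{1,2}\times\Sec_{1,2}\to L^1$ is continuous, and it is bounded on bounded sets.

By a \emph{strong solution} on $[0,\delta]$, $\delta\le1$, we mean a solution $Y\in C^0([0,\delta],\A_{1,2}\times\Sec_{1,2})$ of \eqref{deturck} which is smooth for $t>0$ and has finite norm
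\[
\norm Y_*=\norm Y_{L^\infty H^1}+\norm Y_{L^2H^2}+\norm{\p_tY}_{L^2L^2}.
\]

\begin{lem}\label{Linfty}
A strong solution with $\norm Y_*\le K$ satisfies $\int_0^\delta\big(\norm{\na Y}_\infty^2+\norm a_\infty^4\big)dt\le C(K)$.
\end{lem}
\begin{proof}
The bound on $a$ follows from $\norm a_\infty^2\le C\norm a_2\norm a_{H^2}$. Since $|\N(Y)|\le C(1+|\na Y|^2+|a|^3)$, we have $\norm{\N(Y)}_4\le C(K)(1+\norm Y_{H^2}^{3/2})$. So $\N(Y)$ is bounded in $L^{4/3}L^4$. By \eqref{heat},
\[
\norm{\na Y(t)}_\infty\le\norm{\na e^{-tH}Y(0)}_\infty+C\int_0^t(t-s)^{-3/4}\norm{\N(Y(s))}_4\,ds .
\]
The first term is bounded in $L^2(0,\delta)$ by Lemma \ref{endpoint}, and the second by the Hardy-Littlewood-Sobolev inequality.
\end{proof}

For $\La,r>0$ and $\kappa<\alpha(M)$, set
\[
\K(\La,r,\kappa)=\Big\{(a,u)\in\A_{1,2}\times\Sec_{1,2}:\ \norm{(a,u)}_{H^1}\le\La,\ \ \sup_x\int_{B_r(x)}|\na u|^2\le\kappa\Big\}.
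\]
Every pair in $\A_{1,2}\times\Sec_{1,2}$ belongs to one of these sets.

\begin{prop}\label{local}
There are $\delta,K>0$, depending on $\La,r,\kappa$, such that every $Y_0\in\K(\La,r,\kappa)$ is the initial value of a strong solution on $[0,\delta]$ with $\norm Y_*\le K$.
\end{prop}
\begin{proof}
Assume first that $Y_0$ is smooth. Standard parabolic theory gives a smooth solution on a maximal time interval, and the following estimates are made on that interval.

\smallskip\noindent{\it Step 1: Energy estimates.} Write the second equation as $\p_tu=\tau(u)+q$, where $|q|\le C(1+|a||\na u|+|a|^2)$. Put $y=1+\norm a_{H^1}^2+\norm{\na u}_2^2$. By interpolation,
\[
\norm{\N_1}_2^2+\norm q_2^2\le C\big(y^3+y^{3/2}\norm a_{H^2}\big).
\]
Test the first equation with $\na^*\na a+a$ and the second with $\p_tu$. This gives
\[
y'+c_0\norm a_{H^2}^2+\norm{\p_tu}_2^2\le Cy^3
\]
with $c_0>0$. Hence on a time interval of length depending only on $\La$, we control $y$, $\norm a_{L^2H^2}$ and $\norm{\p_tY}_{L^2L^2}$. Moreover $\int_0^t\norm q_2^2\le Ct^{1/2}$.

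\smallskip\noindent{\it Step 2: The $L^2H^2$ bound on $u$.} For a cut-off function $\eta$, testing with $\eta^2\p_tu$ gives
\[
\frac d{dt}\int_\Si\eta^2|\na u|^2\le\int_\Si\eta^2|q|^2+4\int_\Si|d\eta|^2|\na u|^2.
\]
Therefore $\int_{B_{r/2}(x)}|\na u(t)|^2\le\kappa+Ct^{1/2}+Ctr^{-2}$. Fix $\kappa'\in(\kappa,\alpha(M))$, and choose $\delta$ so small that the right side is at most $\kappa'$ for $t\le\delta$. Lemma \ref{coercive} gives $\norm u_{H^2}\le C(1+\norm{\p_tu}_2+\norm q_2)$. Thus $\norm Y_*\le K$ on every interval of existence inside $[0,\delta]$.

\smallskip\noindent{\it Step 3: Higher derivatives.} From \eqref{N}, the bound on $y$ and $\norm{\na u}_4^4\le C\norm u_{H^2}^2$, we obtain
\[
\frac d{dt}\norm{\na^*\na u}_2^2\le\norm{\na\N_2}_2^2\le C\big(1+\norm a_\infty^2+\norm{\na u}_\infty^2\big)\big(1+\norm{\na^*\na u}_2^2\big).
\]
Let $\ep>0$. By Step 2 there is a time in $(0,\ep)$ at which $\norm u_{H^2}^2\le K^2/\ep$. Lemma \ref{Linfty} and Gronwall's inequality then bound $\norm{u(t)}_{H^2}$ for $t\ge\ep$.

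Now $\N(Y)$ is bounded in $L^\infty L^p$ for all $p<2$. By \eqref{heat}, $\na Y$ and hence $\N(Y)$ are bounded in $L^\infty L^p$ for all $p<\infty$ and $t\ge2\ep$. Linear $L^p$ and Schauder theory bounds all derivatives for $t\ge3\ep$. In particular the solution exists on $[0,\delta]$.

\smallskip\noindent{\it Step 4: General data.} Smooth sections are dense in $\Sec_{1,2}$ because $\dim\Si=2$ \cite{SU}. Approximate $Y_0$ in $H^1$ by smooth pairs, which lie in a slightly larger set $\K$. A subsequence of the corresponding solutions converges smoothly for $t>0$, and in $C^0L^2$. The limit lies in $L^2H^2\cap H^1L^2\subset C^0H^1$ and is the required solution.
\end{proof}

We now return to the original equation. The following condition involves only gauge invariant quantities at each time:
\begin{equation}\label{class}
\sup_{t\in I}\E(X(t))<\infty,\qquad\int_I\big(\norm{\T(X)}_2^2+\norm{F_A}_\infty+\norm{D_A\phi}_\infty^2\big)\,dt<\infty .
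\end{equation}

\begin{prop}\label{temporal}
Let $Y$ be a strong solution on $[0,\delta]$. There is a tame solution $X$ of \eqref{flow} with $X(0)=Y(0)$ such that $X(t)$ is $\G_{1,2}$-equivalent to $Y(t)$ for each $t$. It satisfies \eqref{energy} and \eqref{class}, and $s^*X$ is smooth for $t>0$ for some $s\in\G_{1,2}$.
\end{prop}
\begin{proof}
For $0\le\ep<\delta$, solve $\p_t\si_\ep=-\si_\ep\na^*a$ with $\si_\ep(\ep)=1$. This is possible also for $\ep=0$, since $\na^*a\in L^1L^\infty$. For $\ep>0$ the solution is smooth on $\Si\times(0,\delta]$, and $\si_0(t)=\si_0(\ep)\si_\ep(t)$.

Because $\na^*a$ is skew-symmetric, $\p_t|\na\si_\ep|\le|\na\na^*a|$. Letting $\ep\to0$, we find $\norm{\na\si_0(t)}_2\le\int_0^t\norm{\na\na^*a}_2$. So $\si_0(t)\in\G_{1,2}$, and $\si_0(t)\to1$ in $\Z$ as $t\to0$.

Put $X=(\si_0^{-1})^*Y$. By \eqref{general}, $\si_0(\ep)^*X=(\si_\ep^{-1})^*Y$ is a smooth solution of \eqref{flow} for $t>0$. Also $X(t)\to Y(0)$ in $L^2$ as $t\to0$, so $X$ is a weak solution. The energy density of $X$ equals that of $Y$, which is continuous from $[0,\delta]$ to $L^1$. This gives tameness, and it extends the smooth energy identity down to $t=0$. Finally, \eqref{class} follows from $\norm{\T(Y)}_2\le C(1+\norm Y_{H^2})$ and Lemma \ref{Linfty}.
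\end{proof}

\section{Stability estimates}

The first estimate needs no gauge fixing, so reducible connections cause no difficulty.

\begin{prop}\label{L2}
Two weak solutions $X,X'$ on $I=[t_0,t_1]$ which satisfy \eqref{class} obey
\[
\norm{X(t)-X'(t)}_2\le C\norm{X(t_0)-X'(t_0)}_2 ,
\]
where $C$ depends on the integrals in \eqref{class} and on $t_1-t_0$.
\end{prop}
\begin{proof}
Both solutions lie in $H^1(I,L^2)$. Put $b=A-A'$, $w=\phi-\phi'$ and $\Theta=D_A\phi-D_{A'}\phi'$. Then, as distributions,
\begin{align*}
D_Ab&=F_A-F_{A'}+b\wedge b,& b\phi+D_Aw&=\Theta+bw,\\
D_{A'}b&=F_A-F_{A'}-b\wedge b,& b\phi'+D_{A'}w&=\Theta-bw.
\end{align*}
For almost every $t$ we have $F_A\in L^\infty$ and $D_A^*F_A\in L^2$, and therefore $F_A\in\Z$. Approximating $F_A$ by smooth forms gives $\int\<D_A^*F_A,b\>=\int\<F_A,D_Ab\>$, and the same holds for $A'$. Also $w\in\Z$. Hence
\begin{align*}
\<\T(X)-\T(X'),X-X'\>={}&\norm{F_A-F_{A'}}_2^2+\norm\Theta_2^2+\int_\Si\<F_A+F_{A'},b\wedge b\>\\
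&+\int_\Si\<D_A\phi+D_{A'}\phi',bw\>+\int_\Si\<\grad W(\phi)-\grad W(\phi'),w\>\\
&+\int_\Si\<\Pi(\phi)(D_A\phi,D_A\phi)-\Pi(\phi')(D_{A'}\phi',D_{A'}\phi'),w\>.
\end{align*}
We apply \eqref{normal} to each of the two terms in the last line, and obtain
\[
\frac d{dt}\norm{X-X'}_2^2\le C\big(1+\norm{F_A}_\infty+\norm{F_{A'}}_\infty+\norm{D_A\phi}_\infty^2+\norm{D_{A'}\phi'}_\infty^2\big)\norm{X-X'}_2^2 .
\]
Gronwall's inequality finishes the proof.
\end{proof}

The second estimate is the key to Theorem \ref{reg}. Its constant depends only on $\norm\cdot_*$.

\begin{prop}\label{L1}
For each $K$ there are $\delta_K,C_K>0$ with the following property. If $Y,Y'$ are strong solutions on $[0,\delta]$, with $\delta\le\delta_K$ and $\norm Y_*,\norm{Y'}_*\le K$, then
\[
\norm{Y(t)-Y'(t)}_1\le C_K\norm{Y(0)-Y'(0)}_1,\qquad0\le t\le\delta.
\]
\end{prop}
\begin{proof}
Put $b=a-a'$, $w=u-u'$, $m(t)=\sup_{s\le t}(\norm{b(s)}_1+\norm{w(s)}_1)$, and
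\[
k=1+\norm{\na Y}_\infty^2+\norm{\na Y'}_\infty^2+\norm a_\infty^2+\norm{a'}_\infty^2.
\]
By Lemma \ref{Linfty}, $\int_0^\delta k\le C(K)$.

Since $D_a^*D_aw=\na^*\na w+(\na^*a)w-2a\cdot\na w-(a\cdot a)w$, the equation for $w$ is
\[
\p_tw+D_a^*D_aw=(\na^*a)w-\Pi(u)(D_au,D_au)+\Pi(u')(D_{a'}u',D_{a'}u')+f,
\]
where
\[
f=2b\cdot\na u'+(a\cdot a-a'\cdot a')u'-\grad W(u)+\grad W(u'),\qquad|f|\le Ck(|b|+|w|).
\]
Test this equation with $w(|w|^2+\ep^2)^{-1/2}$. The term $D_a^*D_aw$ contributes a nonnegative quantity, and $\<(\na^*a)w,w\>=0$. By \eqref{normal}, the two terms containing $\Pi$ contribute at most $Ck\norm w_1$. Letting $\ep\to0$, we get
\begin{equation}\label{w}
\norm{w(t)}_1\le\norm{w(0)}_1+C\int_0^tkm\,ds.
\end{equation}

In the equation for $b$, we move the derivatives off $b$ and $w$ by the Leibniz rule:
\[
\N_1(Y)-\N_1(Y')=\na^*(a'\#b+u'\#w)+\tilde f,\qquad|\tilde f|\le Ck(|b|+|w|).
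\]
Duhamel's formula and \eqref{heat} with $p=q=1$ give
\begin{equation}\label{b}
\norm{b(t)}_1\le C\norm{b(0)}_1+Cm(t)\int_0^t(t-s)^{-1/2}(1+\norm{a'}_\infty)\,ds+C\int_0^tkm\,ds .
\end{equation}
By H\"older's inequality and Lemma \ref{Linfty}, the middle integral is at most $C(K)\delta^{1/4}$. For small $\delta_K$, the inequalities \eqref{w} and \eqref{b} therefore give $m(t)\le Cm(0)+C\int_0^tkm\,ds$. We conclude by Gronwall's inequality.
\end{proof}

\section{Gauge fixing for weak solutions}

In this section we use the Hilbert-Schmidt inner product on $\End V$, and $p:\End V\to AdP$ is the orthogonal projection. Since $G$ is a compact submanifold of the matrices, with tangent space $\g$ at the identity,
\begin{equation}\label{tangent}
|z-p(z)|\le C|z|^2\qquad\text{whenever }1+z\in G.
\end{equation}
We construct Coulomb gauges by minimization, as H\'elein \cite{He} does for frames. We add a penalty term, which removes the kernel caused by reducible connections.

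We use the following theorem of Sharp and Topping \cite[Theorem 1.1]{ST}, which extends the work of Rivi\`ere \cite{Ri2}. \emph{If $\xi\in H^1(B_1,\Real^m)$ solves $-\Delta\xi=\Omega\cdot\na\xi+f$ on the unit disc, with $\Omega\in L^2(B_1,\mathfrak{so}(m)\otimes\Real^2)$ and $f\in L^q$ for some $1<q<2$, then $\xi\in W^{2,q}_{loc}$.}

\begin{lem}\label{coulomb}
Let $A\in\A_{0,2}$ with $F_A\in L^2$. The functional $\norm{\si^*A}_2^2+\norm{\si-1}_2^2$ has a minimizer $\si\in\G_{1,2}$. For any minimizer, $a=\si^*A$ satisfies
\begin{equation}\label{slice}
a\in H^1,\qquad\na^*a=-p(\si).
\end{equation}
If $\norm{F_\na}_2,\norm{F_A}_2\le\La$ and $\norm A_2\le\ep\le\ep(\La)$, then
\begin{equation}\label{small}
\norm a_{H^1}\le C(\La),\qquad\norm a_8+\norm{\si-1}_8\le C(\La)\ep^{1/4}.
\end{equation}
The constants $\ep(\La)>0$ and $C(\La)$ are otherwise independent of $\na$.
\end{lem}
\begin{proof}
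Since $\na\si=\si(\si^*A)-A\si$, minimizing sequences are bounded in $H^1$, and the direct method gives a minimizer. The variations $\si e^{t\xi}$ give $\int\<a,\na\xi\>+\<\si,\xi\>=0$, which is the equation in \eqref{slice}.

In a conformal disc over which $P$ is trivial, write $\na+a=d+\tilde a$. Then $\tilde a$, $d^*\tilde a$ and $d\tilde a+\tilde a\wedge\tilde a$ are in $L^2$. Decompose $\tilde a=*d\xi+d\eta$ with $\xi\in H^1$ and $\eta\in H^2$. The curvature equation becomes
\[
-\Delta\xi=[\p_1\xi,\p_2\xi]+f,\qquad f\in L^{4/3}.
\]
As $\mathrm{ad}(\p_1\xi)$ is skew-symmetric, the theorem quoted above gives $\xi\in W^{2,4/3}_{loc}\subset W^{1,4}_{loc}$. Hence $a\in L^4$. Then $d_\na a=F_a-F_\na-a\wedge a\in L^2$, and so $a\in H^1$.

Comparison with $\si=1$ gives $\norm a_2^2+\norm{\si-1}_2^2\le\ep^2$. By \eqref{gaffney},
\[
\norm a_{H^1}\le C(\La)(1+\norm a_4^2)\le C(\La)(1+\ep\norm a_{H^1}).
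\]
This proves the first bound in \eqref{small}, and the second follows by interpolation.
\end{proof}

The next proposition says that a weak solution solves \eqref{deturck} up to an error which is tangent to the gauge orbit.

\begin{prop}\label{gauge}
Let $X$ be a weak solution with bounded energy on a compact interval $J$, and let $\bar t\in J$. There are a smooth reference connection $\na$, a compact interval $I$ which is a neighborhood of $\bar t$ in $J$, and gauge transformations $\si_t\in\G_{1,2}$, $t\in I$, such that $Y(t)=\si_t^*X(t)$ is bounded in $H^1$, continuous in $L^2$, and satisfies
\begin{equation}\label{forced}
\p_tY+\na^*\na Y=\N(Y)+\Lie_Y\gamma,\qquad\gamma\in L^\infty\big(I,W^{1,8/7}(AdP)\big).
\end{equation}
\end{prop}
\begin{proof}
Subscripts $s,t$ denote values at these times.

\smallskip\noindent{\it Step 1: Choice of the gauge.} By Lemma \ref{coulomb}, after a time-independent gauge transformation we may assume $A_{\bar t}\in\A_{1,2}$. Put $\La=1+\sup_J\norm{F_A}_2$. Let $\ep\le\ep(\La)$ be a small number, to be chosen in terms of $\La$ only. Choose the smooth connection $\na$ so close to $D_{A_{\bar t}}$ in $H^1$ that $\norm{F_\na}_2\le\La$ and $\norm{A_{\bar t}}_2<\ep$. By continuity, $\norm{A_t}_2\le\ep$ on a neighborhood $I$ of $\bar t$.

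For each $t\in I$, let $\si_t$ be any minimizer from Lemma \ref{coulomb}, and put $(a_t,u_t)=\si_t^*X_t$. Then $(a_t,u_t)$ is bounded in $H^1$, and $\si_t$ is bounded in $\Z$.

\smallskip\noindent{\it Step 2: The gauge is Lipschitz in time.} For $s,t\in I$ put $z=\si_s^{-1}\si_t-1$. The Leibniz rule and $\na\si=\si a-A\si$ give
\begin{equation}\label{difference}
a_t-a_s=\na z+a_sz-za_t+Q,\qquad Q=\si_s^{-1}(A_t-A_s)\si_t .
\end{equation}
By \eqref{split} and \eqref{integrated}, every $\End V$-valued $1$-form $B\in\Z$ satisfies
\begin{equation}\label{Q}
|\<Q,B\>|=|\<A_t-A_s,\si_sB\si_t^{-1}\>|\le C|t-s|\norm B_\Z.
\end{equation}
Apply $\na^*$ to \eqref{difference}. By \eqref{slice}, $\na^*(a_t-a_s)=-p(\si_sz)$, and so
\begin{equation}\label{zeq}
(\na^*\na+1)z=z-p(\si_sz)-\na^*(a_sz-za_t+Q).
\end{equation}
By \eqref{tangent}, $|z-p(\si_sz)|\le C(|\si_s-1|+|\si_t-1|)|z|$.

Given $\zeta\in L^4(\End V)$, let $\chi=(\na^*\na+1)^{-1}\zeta$. Kato's inequality and the maximum principle give $\norm\chi_\infty\le C\norm\zeta_2$, with $C$ independent of $\na$. Since $d_\na\na\chi=[F_\na,\chi]$ and $\na^*\na\chi=\zeta-\chi$, inequality \eqref{gaffney} gives
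\[
\norm\chi_8+\norm{\na\chi}_8\le C(\La)\norm\zeta_4.
\]
The $W^{2,4}$ estimate also gives $\norm{\na\chi}_\Z\le C\norm\zeta_4$, with a constant which may depend on $\na$. We use this last bound only for the term $Q$. Test \eqref{zeq} with $\chi$, use \eqref{small} and \eqref{Q}, and take the supremum over $\norm\zeta_4\le1$. This yields
\[
\norm z_{4/3}\le C(\La)\ep^{1/4}\norm z_{4/3}+C|t-s|.
\]
We fix $\ep$ so that $C(\La)\ep^{1/4}\le\frac12$. Then $t\mapsto\si_t$ is Lipschitz with values in $L^{4/3}$.

By \eqref{difference}, $a_t$ is continuous as a distribution. Being bounded in $H^1$, it is continuous in every $L^q$ with $q<\infty$. It follows that $Y$ is continuous in $L^2$, and that $\na\si=\si a-A\si$ is continuous in $L^2$.

\smallskip\noindent{\it Step 3: The equation.} As $L^{4/3}$ is reflexive, $\beta=\si^{-1}\p_t\si$ exists for almost every time and belongs to $L^\infty L^{4/3}$. It takes values in $AdP$ by \eqref{tangent}. For smooth $B$, the function $\<a_t,B\>$ is Lipschitz by \eqref{difference} and \eqref{Q}.

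Let $s$ be a point where $\si$ is differentiable and which is a Lebesgue point of $(f_1,f_0):I\to L^2\times L^1$ from \eqref{split}. Divide \eqref{difference} by $t-s$ and let $t\to s$. The first three terms converge to $D_a\beta$ as distributions. For the last term, the time averages of $(f_1,f_0)$ converge in $L^2\times L^1$, while $\si_sB\si_t^{-1}$ stays uniformly bounded and converges in $H^1$ to $\si_sB\si_s^{-1}$. Writing $\T_1$ for the first component of $\T$, we obtain
\[
(t-s)^{-1}\<Q,B\>\to-\<\T_1(X_s),\si_sB\si_s^{-1}\>=-\<\T_1(Y_s),B\>.
\]
The same argument applies to $u_t-u_s=\si_t^{-1}(\phi_t-\phi_s)+(\si_t^{-1}-\si_s^{-1})\phi_s$. So \eqref{general} holds in the sense of distributions.

\smallskip\noindent{\it Step 4: Regularity of $\beta$.} Apply $\na^*$ to the first component of \eqref{general} and use \eqref{slice}. Since $\na^*d_\na^*F_a=F_\na\#F_a$, we find
\[
\na^*\na\beta=-p(\si\beta)+F_\na\#F_a+\na^*\big(a\#F_a+D_au\diamond u-[a,\beta]\big).
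\]
The first two terms on the right and the expression in parentheses are bounded in $L^{8/7}$. Hence $\beta\in L^\infty W^{1,8/7}$. Equation \eqref{forced} now holds with $\gamma=\beta+\na^*a=\beta-p(\si)$.
\end{proof}

\section{Regularity of tame solutions}

For $Y,Y'\in\Fin$ define
\[
d(Y,Y')=\inf_{\si\in\G_{1,2}}\norm{\si^*Y-Y'}_1 .
\]
Gauge transformations preserve the $L^1$ norm of the difference of two pairs. So $d$ is a pseudometric, and it depends only on the orbits of $Y$ and $Y'$.

If $d(Y,Y')=0$, then $Y$ and $Y'$ are $\G_{1,2}$-equivalent. Indeed, if $\si_n^*Y\to Y'$ in $L^1$, then $\na\si_n=\si_n(\si_n^*a)-a\si_n$ is bounded in $L^1$. A subsequence of $\si_n$ converges almost everywhere, and its limit $\si$ satisfies $\na\si=\si a'-a\si\in L^2$ and $u'=\si^{-1}u$.

\begin{proof}[Proof of Theorem \ref{reg}]
Let $X$ be tame on $[t_0,t_1]$. Fix $\bar t\in[t_0,t_1]$, and take $\na$, $I$, $Y$ and $\gamma$ from Proposition \ref{gauge}.

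\smallskip\noindent{\it Step 1: The comparison flow.} We have $|\na u|\le|D_A\phi|+C|a|$ and $\int_{B_r(x)}|a|^2\le Cr\norm a_4^2$. By \eqref{tame}, after decreasing $r$, all $Y(t)$ lie in one set $\K(\La,r,\kappa)$ with $\kappa<\alpha(M)$. Fix $\kappa'\in(\kappa,\alpha(M))$ and put $\K'=\K(\La+1,r,\kappa')$. Let $\delta,K$ be given by Proposition \ref{local} for $\K'$, and decrease $\delta$ so that $\delta\le\delta_K$.

For $Y_0\in\K'$, let $S_sY_0$, $0\le s\le\delta$, be the strong solution with initial value $Y_0$. If $Y_0,Y_0'\in\K'$ are gauge equivalent, then Propositions \ref{temporal} and \ref{L2} show that
\begin{equation}\label{equivariance}
d(S_sY_0,S_sY_0')=0.
\end{equation}
Shrinking $I$ and translating time, we may assume $I=[0,\delta']$ with $\delta'\le\delta$.

Fix $t_*\in I$, and define
\[
\Phi(t)=d\big(S_{t_*-t}Y(t),\,S_{t_*}Y(0)\big),\qquad0\le t\le t_*.
\]
Let $0\le t<t+h\le t_*$, and let $\rho$ be a smooth gauge transformation with $\rho^*Y(t+h)\in\K'$. Apply Proposition \ref{L1} to the strong solutions $s\mapsto S_s(\rho^*Y(t+h))$ and $s\mapsto S_{s+h}Y(t)$. With \eqref{equivariance} and the triangle inequality, this gives
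\begin{equation}\label{increment}
|\Phi(t+h)-\Phi(t)|\le C_K\norm{\rho^*Y(t+h)-S_hY(t)}_1 .
\end{equation}

\smallskip\noindent{\it Step 2: The function $\Phi$ vanishes.} Put $\Gamma=\Lie_Y\gamma\in L^\infty L^1$. By \eqref{forced} and Duhamel's formula,
\begin{equation}\label{duhamel}
Y(t+h)-S_hY(t)=\int_0^he^{-(h-s)H}\big[\N(Y(t+s))-\N(S_sY(t))+\Gamma(t+s)\big]\,ds.
\end{equation}
The integrand is bounded in $L^1$. So \eqref{increment} with $\rho=1$ shows that $\Phi$ is Lipschitz.

Almost every $t$ satisfies $\gamma(t)\in W^{1,8/7}$ and is a Lebesgue point of the two maps $\N(Y),\Gamma:I\to L^1$. Fix such a $t<t_*$. As $s\to0$ we have $S_sY(t)\to Y(t)$ in $H^1$, and hence $\N(S_sY(t))\to\N(Y(t))$ in $L^1$. Thus \eqref{duhamel} gives
\[
Y(t+h)-S_hY(t)=h\,\Lie_{Y(t)}\gamma(t)+o(h)\quad\text{in }L^1.
\]
We cancel the leading term by a gauge transformation. Let $\xi$ be a smooth section of $AdP$, and take $\rho=e^{-h\xi}$. For small $h$ we have $\rho^*Y(t+h)\in\K'$. Since $Y$ is continuous in $L^2$,
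\[
\rho^*Y(t+h)=Y(t+h)-h\,\Lie_{Y(t)}\xi+o(h)\quad\text{in }L^1.
\]
Inserting the last two formulas into \eqref{increment}, we obtain
\[
\limsup_{h\downarrow0}\frac{|\Phi(t+h)-\Phi(t)|}h\le C_K\norm{\Lie_{Y(t)}(\gamma(t)-\xi)}_1\le C\norm{\gamma(t)-\xi}_{W^{1,8/7}}.
\]
The right side can be made arbitrarily small by the choice of $\xi$. Therefore $\Phi'=0$ almost everywhere, and $\Phi(t_*)=\Phi(0)=0$. In other words, $X(t_*)$ is gauge equivalent to $S_{t_*}Y(0)$ for every $t_*\in I$.

\smallskip\noindent{\it Step 3: Conclusion.} Let $\tilde X$ be the solution which Proposition \ref{temporal} associates with $t\mapsto S_tY(0)$. By Step 2, $X(t)$ and $\tilde X(t)$ are gauge equivalent for each $t\in I$. So $X$ satisfies \eqref{class} on $I$. The solutions $\si_0^*X$ and $\tilde X$ have the same initial value $Y(0)$, and they coincide by Proposition \ref{L2}. Hence $X$ satisfies the energy identity on $I$. After a time-independent gauge transformation, it is also smooth on $I$ minus its left endpoint.

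The relative interiors of finitely many such intervals cover $[t_0,t_1]$. This gives \eqref{energy} and \eqref{class} on $[t_0,t_1]$, and uniqueness follows from Proposition \ref{L2}. Finally, suppose $s_1^*X$ and $s_2^*X$ are both smooth at some time, with connection forms $a_1$ and $a_2$. Then $\rho=s_1^{-1}s_2$ solves $\na\rho=\rho a_2-a_1\rho$, so it is smooth. Thus one gauge transformation serves on all of $(t_0,t_1]$.
\end{proof}

\section{Existence and uniqueness of global weak solutions}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1: Existence.} By Lemma \ref{coulomb}, each element of $\Fin$ is gauge equivalent to a pair in $\A_{1,2}\times\Sec_{1,2}$. By Propositions \ref{local} and \ref{temporal}, it is therefore the initial value of a tame solution on a short interval. A concatenation of two tame solutions is tame.

Let $T_1$ be the supremum of the times $t$ for which there is a tame solution on $[0,t]$ starting at $X_0$. By Theorem \ref{reg}, these solutions form a single solution $X$ on $[0,T_1)$ which satisfies \eqref{energy}. Suppose $T_1<\infty$. By \eqref{energy} and Lemma \ref{lsc}, $X(t)$ converges in $L^2$ to some $X(T_1)\in\Fin$ as $t\uparrow T_1$.

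The solution is not tame on $[0,T_1]$, since otherwise it could be prolonged. Hence $\alpha(M)<\infty$, and there are $t_n\uparrow T_1$, $r_n\to0$ and $x_n\in\Si$ with
\[
\liminf_{n\to\infty}\int_{B_{r_n}(x_n)}|D_A\phi|^2(t_n)\ge\alpha(M).
\]
Lemma \ref{lsc} gives $\E(X(T_1))\le\lim_{t\uparrow T_1}\E(X(t))-\alpha(M)$. We restart from $X(T_1)$ and repeat. This can happen at most $\E(X_0)/\alpha(M)$ times. The result is a global weak solution which satisfies i) and is tame on compact subintervals of each $[T_i,T_{i+1})$.

\smallskip\noindent{\it Step 2: Uniqueness.} The energy of $X$ is nonincreasing, so $X$ satisfies \eqref{jump}. Conversely, let $X'$ satisfy \eqref{jump}, and let $t_0$ be the supremum of the times up to which $X'=X$. Suppose $t_0<T$. By continuity, $X'(t_0)=X(t_0)\in\Fin$. By \eqref{jump}, the energy of $X'$ is bounded on some interval $[t_0,t_0+\delta]$.

We claim that $X'$ is tame there if $\delta$ is small. Otherwise $\alpha(M)<\infty$, and there are $t_n\downarrow t_0$ and balls with radii tending to zero on which $\int|D_{A'}\phi'|^2(t_n)\ge\alpha(M)-\frac1n$. Lemma \ref{lsc} then contradicts \eqref{jump} at $t_0$. Now Theorem \ref{reg} shows that $X'=X$ beyond $t_0$, a contradiction. This proves ii).

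\smallskip\noindent{\it Step 3: An estimate for $B=\p_tA$.} On each interval $(T_i,T_{i+1})$ we compute in a time-independent gauge in which $X$ is smooth. Write $\dot\phi=\p_t\phi$. For any section $\xi$ of $AdP$, the vector $\xi\phi$ is tangent to the fiber and orthogonal to $\grad W(\phi)$. Therefore
\[
\int_\Si\<D_A\phi\diamond\phi,D_A\xi\>=\int_\Si\<D_A\phi,D_A(\xi\phi)\>=-\int_\Si\<\dot\phi,\xi\phi\>.
\]
Together with $D_A^*D_A^*F_A=0$, this gives
\begin{equation}\label{noether}
D_A^*B=\dot\phi\diamond\phi .
\end{equation}
Since $\diamond$ is antisymmetric, we have
\[
\p_t(D_A\phi\diamond\phi)=D_A(\dot\phi\diamond\phi)+2D_A\phi\diamond\dot\phi+(B\phi)\diamond\phi.
\]
Differentiating the first equation of \eqref{flow} in time and using \eqref{noether}, we obtain
\[
\p_tB+(D_A^*D_A+D_AD_A^*)B=F_A\#B-2D_A\phi\diamond\dot\phi-(B\phi)\diamond\phi.
\]
By the Weitzenb\"ock formula and Kato's inequality,
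\[
(\p_t-\Delta)|B|\le q:=C\big((1+|F_A|)|B|+|D_A\phi||\dot\phi|\big).
\]
By i), $q\in L^2L^1$. For $T_i<s<t<T_{i+1}$ in a bounded range of times, it follows that
\[
\norm{B(t)}_4\le C(t-s)^{-1/4}\norm{B(s)}_2+C\int_{T_i}^t(t-t')^{-3/4}\norm{q(t')}_1\,dt'.
\]
After averaging over $s\in(T_i,t)$, the first term is at most $C(t-T_i)^{-3/4}\norm B_{L^2L^2}$. Both terms are then integrable in $t$. As $|B|$ is gauge invariant, $B\in L^1_{loc}([0,\infty),L^4)$ in the original gauge.

\smallskip\noindent{\it Step 4: Continuity of $A$ in $H^1$.} Assume $A_0\in\A_{1,2}$, and work on a bounded time interval in the original gauge. By Step 3, $A\in C^0L^4$. The covariant identity \eqref{noether} gives
\[
\p_t\na^*A=\dot\phi\diamond\phi+A\#B\in L^1L^2,
\]
so $\na^*A\in C^0L^2$.

Next, $|\na_AF_A|=|D_A^*F_A|\le|B|+C|D_A\phi|$ lies in $L^2L^2$. By Kato's inequality $F_A\in L^2L^4$, and since $A\in L^\infty L^4$ we get $F_A\in L^2H^1$. As $A\in H^1_tL^2$, the identity $\p_tF_A=D_AB$ holds across the singular times, and its right side lies in $L^2H^{-1}$. Now $L^2H^1\cap H^1H^{-1}\subset C^0L^2$, and $F_A$ is weakly continuous at every time. Hence $F_A\in C^0L^2$.

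Consequently $d_\na A=F_A-F_\na-A\wedge A\in C^0L^2$, and iii) follows from \eqref{gaffney}.
\end{proof}

\section{Nonuniqueness at the threshold}

We adapt the reverse bubbling examples of \cite{To,BDH} from the disc to the sphere. The barrier is that of Chang, Ding and Ye \cite{CDY}, with the sign of the correction term reversed.

\begin{proof}[Proof of Theorem \ref{sharp}]
We take $A$ to be the trivial connection. Then \eqref{flow} is the harmonic map flow between unit spheres, and $\alpha(M)=8\pi$. In stereographic polar coordinates $(r,\vartheta)$, the map $(e^{i\vartheta}\sin h,\cos h)$ with $h=h(r,t)$ solves the flow if
\begin{equation}\label{corot}
\varrho^2h_t=\mathcal Dh:=h_{rr}+\frac{h_r}r-\frac{\sin h\cos h}{r^2},\qquad\varrho=\frac2{1+r^2}.
\end{equation}
Let $\phi_0$ be the map given by $h_0=\pi-2\arctan r$. It is an isometry, so it is stationary and has energy $8\pi$.

\smallskip\noindent{\it Step 1: A barrier.} For $0<r\le1$ and $0<t\le2$ put
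\[
\bar h=\omega-\theta,\qquad\omega=2\arctan\frac r{\lambda(t)},\qquad\theta=2\arctan\frac{r^{3/2}}4,\qquad\lambda(t)=\Big(\frac t{40}\Big)^2.
\]
We have $(r\p_r)^2\omega=\sin\omega\cos\omega$ and $(r\p_r)^2\theta=\frac94\sin\theta\cos\theta$. Also $\cos\theta\ge\frac{15}{17}$ and $\sin\theta\ge\frac8{17}r^{3/2}$. Hence
\[
\mathcal D\bar h=\frac{\sin\theta}{r^2}\Big(\cos(2\omega-\theta)-\frac94\cos\theta\Big)\le-\frac8{17}\cdot\frac{67}{68}\,r^{-1/2}<-\frac25r^{-1/2}.
\]
On the other hand, since $\lambda^{1/2}r^{3/2}\le\lambda^2+r^2$,
\[
\varrho^2\bar h_t=-\frac{\varrho^2}{10}\,\frac{\lambda^{1/2}r}{\lambda^2+r^2}\ge-\frac25r^{-1/2}.
\]
So $\bar h$ is a supersolution of \eqref{corot}. Moreover $\bar h\ge0$, and $\bar h(1,t)>\pi/2=h_0(1)$.

\smallskip\noindent{\it Step 2: Approximate solutions.} Let $m_n=\min\{h_0,\bar h(\cdot,1/n)\}$ for $r\le1$, and $m_n=h_0$ for $r\ge1$. As $t\to0$ we have $\bar h\to\pi-\theta>h_0$ locally uniformly on $(0,1]$. So $m_n=h_0$ outside a disc whose radius tends to zero. On this disc $\omega$ has energy at most $8\pi$, and the contribution of $\theta$ tends to zero. Thus the map given by $m_n$ has energy at most $16\pi+o(1)$, and it converges to $\phi_0$ in $L^2$.

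Mollifying $(m_n-\ep_n)_+$ for suitable $\ep_n\to0$, we get smooth data with the same two properties which lie between $0$ and $m_n$ and vanish near both poles. Let $h_n$ be the corresponding solutions of \eqref{corot}. The comparison principle (cf.\ \cite{CDY}) gives, for $t\le1$ and as long as $h_n$ is smooth,
\begin{equation}\label{barrier}
0\le h_n\le h_0,\qquad h_n(r,t)\le\bar h(r,t+1/n)\le\frac{2r}{\lambda(t+1/n)}\quad\text{for }r\le1.
\end{equation}
The singular coefficient causes no difficulty here, because it has the favorable sign near a pole where the two functions being compared are small.

The function $k=h_n/r$ solves
\[
\varrho^2k_t=k_{rr}+\frac3rk_r+\frac{h_n-\sin h_n\cos h_n}{r^3}.
\]
This is a heat equation for radial functions on $\Real^4$, with source $O(k^3)$. So \eqref{barrier} and interior estimates bound the gradient of the map on $\{r\le1\}$. The same argument in the coordinate $1/r$ applies on $\{r\ge1\}$, since $h_n\le2/r$. Therefore the solutions are smooth up to $t=1$. On each interval $[\ep,1]$, all their derivatives are bounded independently of $n$.

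\smallskip\noindent{\it Step 3: The limit.} A subsequence converges on $\mathbb S^2\times(0,1]$ to a smooth solution $\phi'$ with energy at most $16\pi$. The energy inequality gives $\norm{\phi'(t)-\phi_0}_2^2\le Ct$, so $\phi'$ is a weak solution with initial value $\phi_0$. We continue it beyond $t=1$ by Theorem \ref{main}. Its energy is then nonincreasing on $(0,\infty)$.

For $0<t\le1$, the value of $\phi'(t)$ at $r=0$ is antipodal to that of $\phi_0$. So $\phi'$ is not the stationary solution. By Theorem \ref{main} it violates \eqref{jump}, and it can do so only at $t=0$. Hence the energy of $\phi'(t)$ tends to exactly $16\pi=\E(X_0)+\alpha(M)$ as $t\downarrow0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDH} M. Bertsch, R. Dal Passo and R. van der Hout, \emph{Nonuniqueness for the heat flow of harmonic maps on the disk}, Arch. Ration. Mech. Anal. 161 (2002), 93--112.

\bibitem{B} A. Bressan, \emph{Hyperbolic Systems of Conservation Laws: The One-Dimensional Cauchy Problem}, Oxford University Press, 2000.

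\bibitem{CH} C. H. Chan and M.-C. Hong, \emph{Uniqueness of the weak solutions of the Yang-Mills flow in four dimensions}, arXiv:2610.38134.

\bibitem{CDY} K.-C. Chang, W.-Y. Ding and R. Ye, \emph{Finite-time blow-up of the heat flow of harmonic maps from surfaces}, J. Differential Geom. 36 (1992), 507--515.

\bibitem{Fr} A. Freire, \emph{Uniqueness for the harmonic map flow from surfaces to general targets}, Comment. Math. Helv. 70 (1995), 310--338.

\bibitem{He} F. H\'elein, \emph{Harmonic Maps, Conservation Laws and Moving Frames}, 2nd ed., Cambridge University Press, 2002.

\bibitem{Ho} M.-C. Hong, \emph{The gauge fixing theorem with applications to the Yang-Mills flow over Riemannian manifolds}, arXiv:1701.00601.

\bibitem{MS} J. D. Moore and R. Schlafly, \emph{On equivariant isometric embeddings}, Math. Z. 173 (1980), 119--133.

\bibitem{R} J. R{\aa}de, \emph{On the Yang-Mills heat equation in two and three dimensions}, J. Reine Angew. Math. 431 (1992), 123--163.

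\bibitem{Ri1} T. Rivi\`ere, \emph{Flot des applications harmoniques en dimension deux}, in his doctoral thesis, Paris, 1993.

\bibitem{Ri2} T. Rivi\`ere, \emph{Conservation laws for conformally invariant variational problems}, Invent. Math. 168 (2007), 1--22.

\bibitem{Ru} M. Rupflin, \emph{An improved uniqueness result for the harmonic map flow in two dimensions}, Calc. Var. Partial Differential Equations 33 (2008), 329--341.

\bibitem{SaU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. 113 (1981), 1--24.

\bibitem{SU} R. Schoen and K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. 18 (1983), 253--268.

\bibitem{ST} B. Sharp and P. Topping, \emph{Decay estimates for Rivi\`ere's equation, with applications to regularity and compactness}, Trans. Amer. Math. Soc. 365 (2013), 2317--2339.

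\bibitem{SW} C. Song and C. Wang, \emph{Heat flow of Yang-Mills-Higgs functionals in dimension two}, arXiv:1608.05463.

\bibitem{St1} M. Struwe, \emph{On the evolution of harmonic mappings of Riemannian surfaces}, Comment. Math. Helv. 60 (1985), 558--581.

\bibitem{St2} M. Struwe, \emph{The Yang-Mills flow in four dimensions}, Calc. Var. Partial Differential Equations 2 (1994), 123--150.

\bibitem{Ta} T. Tao, \emph{Global regularity of wave maps IV. Absence of stationary or self-similar solutions in the energy class}, arXiv:0806.3592.

\bibitem{To} P. Topping, \emph{Reverse bubbling and nonuniqueness in the harmonic map flow}, Int. Math. Res. Not. 2002, no. 10, 505--520.

\bibitem{Tr} S. Trautwein, \emph{Convergence of the Yang-Mills-Higgs flow on gauged holomorphic maps and applications}, arXiv:1610.02245.

\bibitem{V} S. Venugopalan, \emph{Yang-Mills heat flow on gauged holomorphic maps}, arXiv:1201.1933.

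\bibitem{W} L. Wang, \emph{Harmonic map heat flow with rough boundary data}, arXiv:1010.3313.

\end{thebibliography}

\end{document}
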